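# Polynomial parametrization of Pythagorean $n$-tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$, the set of Pythagorean $n$-tuples is the range of one $n$-tuple of polynomials with integer coefficients. This was known for $n=4$ and $6$. The least possible number of parameters lies between $n+1$ and $n+7$. One polynomial $n$-tuple also suffices for the primitive $n$-tuples with positive last entry, and one for the positive primitive $n$-tuples, whereas the positive primitive triples take exactly two. More generally, for any nondegenerate isotropic quadratic form $Q$ in at least three variables, finitely many polynomial solutions cover the integer solutions of $Q(x)=D$.

## Introduction

For $n\ge3$, a Pythagorean $n$-tuple is an integer solution of
$$x_1^2+\cdots+x_{n-1}^2=x_n^2. \tag{1}$$
It is *primitive* if its entries have gcd $1$, and *positive* if all its entries are positive. Polynomials have integer coefficients unless we say otherwise. A *polynomial family* is the range of a tuple of polynomials as the variables, called parameters, run through $\mathbb Z$. The tuple *covers* every subset of its range.

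We put $m=n-2$ and work in the coordinates
$$u=x_n-x_{n-1},\qquad v=x_n-x_{n-2},\qquad z=(x_1,\dots,x_{n-3},\ x_{n-2}+x_{n-1}-x_n).$$
No denominators occur in the reverse substitution:
$$x_i=z_i\ \ (i<m),\qquad x_{n-2}=u+z_m,\qquad x_{n-1}=v+z_m,\qquad x_n=u+v+z_m. \tag{2}$$
Equation (1) becomes $z\cdot z=2uv$. Hence $z$ lies in the lattice $M\subset\mathbb Z^m$ of vectors with even coordinate sum. On $M$ the quadratic form $q(z)=z\cdot z/2$ is integral, and our equation is
$$q(z)=uv. \tag{3}$$
A *polynomial vector* is a combination of basis vectors of $M$ with polynomial coefficients. An indeterminate vector of $M$ counts as $m$ parameters. We write $e_i$ for the unit vectors of $\mathbb Z^m$, and $P$ for the set of solutions of (3) with $u,v\ge0$ and $\gcd(u,v,z_1,\dots,z_m)=1$. These correspond to the primitive $n$-tuples with $x_n>0$.

Frisch and Vaserstein proved that the Pythagorean triples are not a polynomial family [FV1], but that the quadruples and sextuples are, in 5 and 9 parameters [FV2]. For quintuples they found a parametrization by integer-valued polynomials in 14 parameters. The analogous problem over polynomial rings is studied in [VSF].

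Two questions are left open in [FV2]: whether the quintuples are a polynomial family, and whether the positive primitive triples are a finite union of polynomial families. We answer the first affirmatively in Section 1, for all $n\ge5$. Section 2 shows that our number of parameters is optimal up to an additive constant. We treat primitive tuples in Section 3, answer the second question in Section 4, and pass to arbitrary quadratic forms in Section 5.

The proofs in [FV2] proceed by descent over the Gaussian integers and the quaternions. Instead, we write $u=q(a)$. The quadric $q=0$ then has the point $a$ modulo $u$, and the other points can be constructed from this one.

## 1. $n$-tuples

We use the classical Eichler–Siegel transformations
$$T_\tau(u,v,z)=\bigl(u+z\cdot\tau+vq(\tau),\ v,\ z+v\tau\bigr),\qquad\tau\in M,$$
and the transformations $T'_\tau$ obtained by exchanging the roles of $u$ and $v$. They preserve $q(z)-uv$, and $T_\tau^{-1}=T_{-\tau}$. They also preserve $P$; note that the only element of $P$ with $v=0$ is $(1,0,0)$. Congruence conditions on $\tau$ at different primes can be combined by the Chinese remainder theorem.

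**Definition.** An element $(u,v,z)$ of $P$ is **good** if $u$ is odd and $\gcd(u,z_1,\dots,z_m)=1$. It is **exceptional** if $u,v$ are even and all $z_i$ are odd.

For an exceptional element, $m\equiv z\cdot z=2uv\equiv0\pmod 8$.

**Lemma 1.** *Let $m\ge2$, $u,v\in\mathbb Z$ and $z\in M$. Write $(u',v,z')=T_\tau(u,v,z)$.*

(a) *If $(u,v,z)$ is nonzero modulo an odd prime $p$, then $p\nmid u'$ for some $\tau$.*

(b) *If $(u,v,z)$ is primitive and $N\ge1$, then for some $\tau\in2N\mathbb Z^m$ every prime dividing both $u'$ and $z'$ divides $2N$.*

(c) *If $m\ge3$, $(u,v,z)\in P$ is not exceptional, and $u$ is even, then $u'$ is odd for some $\tau$ with $\tau_1=1$.*

*Proof.* (a) Modulo $p$, $u'$ is a nonzero polynomial in $\tau$ of degree at most $2<p$.

(b) If $v=0$, take $\tau=0$. Otherwise choose $\tau_2$ so that $z_2'\ne0$. Then choose $\tau_1$ so that $z_1'$ is divisible by no prime which divides $z_2'$ but not $2Nv$. By primitivity, a prime dividing $u'$ and $z'$ does not divide $v$. So it divides $2N$.

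(c) If $v$ is even, then $z$ has coordinates of both parities. Take $\tau=e_1-e_j$ with $z_j\not\equiv z_1\pmod2$. If $v$ is odd and $z_j\equiv z_1\pmod2$ for some $j>1$, take $\tau=e_1-e_j$. In the remaining case $z_2,\dots,z_m$ all differ from $z_1$ in parity. Since $4\mid z\cdot z$, this forces $m\ge4$, and $\tau=e_1+e_2+e_3+e_4$ works. ∎

The next lemma makes a solution good at the cost of only one parameter.

**Lemma 2.** *Let $m\ge3$. There is a polynomial vector $\tau(v,z,k)$ such that, for every non-exceptional $(u,v,z)\in P$, the solution $T_{\tau(v,z,k)}(u,v,z)$ is good for some $k\in\mathbb Z$.*

*Proof.* The parity of $z\cdot\sigma+vq(\sigma)$ depends only on $v$ modulo $2$ and on $z,\sigma$ modulo $2M$. Every function $\mathbb F_2^{m+1}\to\mathbb F_2$ is a polynomial. So there is a polynomial vector $\sigma(v,z)$ with first coordinate $1$ which makes $z\cdot\sigma+vq(\sigma)$ odd whenever some vector of $M$ with first coordinate $1$ does. Put
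$$d=z_2-z_1\sigma_2,\qquad \tau=k\sigma+4(1+d^2)e_2 .$$

Let $(u',v,z')=T_\tau(u,v,z)$. Since $(1,0,0)$ is good and is fixed by $T_\tau$, we may assume $v\ge1$. We have $\tau\equiv k\sigma\pmod{2M}$. If $u$ is odd, then $u'$ is odd for all even $k$. If $u$ is even, then $u'$ is odd for all odd $k$, by Lemma 1(c).

The integer $d'=z_2'-z_1'\sigma_2=d+4v(1+d^2)$ is positive and independent of $k$. Choose $k$ of the right parity so that $z_1'=z_1+kv$ is divisible by no odd prime which divides $d'$ but not $v$. A prime dividing $u'$ and $z'$ would be odd and would divide $d'$. It would therefore divide $v$, contrary to primitivity. ∎

**Proposition 1.** *Let $m\ge3$. There is a polynomial solution $\Phi(a,w,r,s,t)$ of (3) in the $m+6$ parameters*
$$a\in M\cap(\mathbb Z^3\times0),\qquad w\in M,\qquad r,s,t\in\mathbb Z,$$
*such that every good solution $(u,v,z)$ equals $\Phi(a,z,v,s,t)$ for suitable $a,s,t$.*

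*Proof.* Consider the following quadratic form in $\eta\in M$:
$$F(\eta)=q(\eta)(a\cdot w)-(a\cdot\eta)(w\cdot\eta). \tag{4}$$
List the vectors of a basis of $M$ and their pairwise sums as $\eta_1,\eta_2,\dots$. Set
$$g_i=F(\eta_i),\qquad \varepsilon_i=tg_i\prod_{j<i}(1-tg_j),\qquad \eta=\sum_i(3\varepsilon_i^2-2\varepsilon_i^3)\eta_i .$$
Using the formula for stereographic projection from $a$, define
$$U=q(a),\qquad b=t\bigl(q(\eta)a-(a\cdot\eta)\eta\bigr),\qquad\lambda=t^2q(\eta)^2.$$
Then $q(b)=\lambda U$ and $b\cdot w=tF(\eta)$. Finally, put
$$\delta=q(w)-Ur,\qquad c=b\cdot w+Us,\qquad \Phi=\bigl(U,\ \ c^2r+c\delta s+\lambda\delta^2,\ \ cw-\delta b\bigr).$$
This solves (3), because
$$q(cw-\delta b)=c^2(\delta+Ur)-c\delta(c-Us)+\delta^2\lambda U=U(c^2r+c\delta s+\lambda\delta^2).$$

Now let $(u,v,z)$ be good. By the Legendre–Gauss theorem, $2u\equiv2\pmod4$ is a sum of three squares with gcd $1$. So we can choose $a$ with $q(a)=u$ and $\gcd(a_1,a_2,a_3)=1$. Take $w=z$ and $r=v$, so that $\delta=0$. It remains to arrange $c=1$, that is, to solve
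$$h(t):=tF(\eta(t))-1\equiv0\pmod u .$$

Let $p$ be a prime factor of $u$. Both $a$ and $w$ are nonzero modulo $p$, and we claim that $F$ is too. If $a\cdot w\equiv0$, then $F$ is a product of two nonzero linear forms. Otherwise the first term of (4) has rank $m\ge3$ and the second has rank at most $2$.

Hence there is a first index $i$ with $p\nmid g_i$. Choose $t_0$ with $t_0g_i\equiv1\pmod p$. At $t=t_0$ we have $\varepsilon_i\equiv1$, and $\varepsilon_j\equiv0$ for $j\ne i$. The derivative of $3X^2-2X^3$ vanishes at $0$ and $1$, so $\eta\equiv\eta_i$ and $d\eta/dt\equiv0$. Thus $h(t_0)\equiv0$ and $h'(t_0)\equiv g_i\not\equiv0\pmod p$. Hensel's lemma and the Chinese remainder theorem give a root of $h$ modulo $u$. ∎

**Theorem 1.** *For every $n\ge5$, the Pythagorean $n$-tuples form a polynomial family. It can be given in $n+6$ parameters if $n\not\equiv2\pmod8$, and in $n+7$ parameters if $n\equiv2\pmod8$.*

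*Proof.* With $\tau=\tau(r,w,k)$ from Lemma 2, consider the polynomial solution
$$\Psi=T_{-\tau}\,\Phi(a,\ w+r\tau,\ r,\ s,\ t)$$
in $m+7$ parameters. It covers every non-exceptional $(u,v,z)\in P$: take $w=z$ and $r=v$, choose $k$ by Lemma 2, and then choose $a,s,t$ by Proposition 1. Every integer solution of (3) is an integer multiple of an element of $P$. So if $8\nmid m$, then $y_0\Psi$ covers all solutions, in $m+8=n+6$ parameters.

If $8\mid m$, identify $\mathbb Z^m$ with $\mathbb Z[i]^{m/2}$. Follow $y_0\Psi$ by the map
$$(u,v,z)\mapsto\bigl((1+j^2)u,\ v,\ (1+ji)z\bigr),$$
where $j$ is one more parameter. This map takes solutions to solutions and is the identity for $j=0$. An exceptional $(u,v,z)$ is the image for $j=1$ of $(u/2,\ v,\ z/(1+i))$. The vector $z/(1+i)$ has integer coordinates of both parities, so this solution is in $P$ and is not exceptional.

In both cases (2) gives the required polynomial $n$-tuple. ∎

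In particular, the quintuples are a polynomial family in 11 parameters. Together with [FV1] and [FV2], Theorem 1 shows that $n=3$ is the only case in which the Pythagorean $n$-tuples are not a polynomial family.

## 2. The number of parameters

The cone $C$ defined by (1) has dimension $n-1$, so at least $n-1$ parameters are needed. We show that two more are unavoidable.

**Theorem 2.** *For $n\ge4$, a polynomial solution of (1) which covers all Pythagorean $n$-tuples has at least $n+1$ parameters.*

*Proof.* Suppose that $f$ is such a solution in parameters $y_1,\dots,y_n$, some of which may be idle. Write $f=cg$, where $c\in\mathbb Z[y]$ is the gcd of the entries of $f$.

First, $g_n$ does not change sign on $\mathbb R^n$. Otherwise some irreducible factor $\pi\in\mathbb R[y]$ of $g_n$ changes sign. Such a $\pi$ divides every real polynomial vanishing at its real zeros ([BCR], Theorem 4.5.1). By (1) it divides all $g_i$, which is impossible.

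Since $f_n$ takes both signs, $c$ is not constant. A primitive value of $f$ requires $c(y)=\pm1$. So every primitive $n$-tuple lies in $f(W(\mathbb Z))$ for one of the finitely many $\mathbb Q$-irreducible components $W$ of the hypersurface $c^2=1$. Each $W$ has dimension $n-1$.

We claim that, *for each $W$, there are infinitely many primes $p$ such that the reduction of $f(W(\mathbb Z))$ misses a nonzero point of $C(\mathbb F_p)$.* Note that $|C(\mathbb F_p)|\sim p^{n-1}$.

If $W$ is not absolutely irreducible, or if $f\colon W\to C$ is not dominant, then $f(W(\mathbb Z))$ lies in a proper closed subset of $C$. This has $O(p^{n-2})$ points modulo $p$.

If $W$ is absolutely irreducible and $f\colon W\to C$ is dominant of degree at least $2$, then there is $\kappa<1$ with $|f(W(\mathbb F_p))|\le\kappa p^{n-1}$ for infinitely many $p$ ([S], Theorem 3.6.2).

In the remaining case $f\colon W\to C$ has a rational inverse $\sigma$. Suppose $\sigma$ is regular on all of $C$. Then the differential of $f$ at $\sigma(0)$ maps onto the Zariski tangent space of $C$ at $0$, which is $\mathbb Q^n$. But if we substitute $f(\sigma(0)+y)$ into (1), the terms of degree $2$ show that the image of this differential lies in $C$, a contradiction.

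Since $C$ is normal, some coordinate $\sigma_j$ therefore has a pole along a prime divisor $Z$. Write $1/\sigma_j=A/B$ with $A,B\in\mathbb Z[x]$, where $A$ vanishes on $Z$ and $B$ does not. On $W$ we have $B(f(y))=y_jA(f(y))$. Hence the reduction of $f(W(\mathbb Z))$ misses all points with $A=0$ and $B\ne0$. Nonzero points of this kind exist for infinitely many $p$: take a nonzero algebraic point of $Z$ with $B\neq 0$, and reduce it modulo primes of degree one. The claim follows.

Choose distinct odd primes as in the claim, one for each $W$, and let $N$ be their product. The missed points combine to a solution $(u,v,z)$ of (3) modulo $N$. We obtain a contradiction by lifting it to a primitive integer solution. By Lemma 1(a) we may assume that $u$ is prime to $N$. Take a prime $\ell$ with $\ell\equiv u\pmod N$ and $\ell\equiv1\pmod4$. Take $z'\in M$ with $z'\equiv z\pmod N$ and $z'\equiv(1,\sqrt{-1},0,\dots,0)\pmod\ell$. Then $(\ell,\ q(z')/\ell,\ z')$ is a primitive lift. ∎

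**Remark.** The five parameters used for quadruples in [FV2] are thus optimal. For $n\ge5$ we have not determined the exact minimum.

## 3. Primitive $n$-tuples

A polynomial solution of (1) whose values are all primitive has $c=\pm1$ in the notation above, so its last entry has constant sign. The best one can hope for is therefore that $P$ is a polynomial family.

We use Vaserstein's theorem that $SL_2(\mathbb Z)$ is a polynomial family [V]. We also use the theorem of Larsen and Nguyen that, for the ring of integers $\mathcal O$ of any number field, all of $SL_2(\mathcal O)$ is obtained from one matrix in some $SL_2(\mathbb Z[y_1,\dots,y_k])$ by substituting elements of $\mathcal O$ [LN]. In this section these results are needed only for $n=5$ and $n=4$, respectively.

In the next proposition, $q$ may be any integral quadratic form on any lattice $M$ of rank $m\ge3$. We write $z\cdot w=q(z+w)-q(z)-q(w)$, and assume that this bilinear form has determinant $d\ne0$. A vector $b$ is *isotropic* if $q(b)=0$.

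**Proposition 2.** *There is a polynomial vector $G(a,\xi,D,w)$, in variables $a,\xi\in M$, $D\in\mathbb Z$ and $w\in M^4$, with the following properties. Let $R$ be a commutative ring, and let $a,\xi\in M\otimes R$ satisfy $q(a)=0$ and $a\cdot\xi=1$.*

(i) *Every value $z=G(a,\xi,D,w)$ over $R$ satisfies $q(z)=D$, and $z\cdot b=1$ for some $b\in M\otimes R$.*

(ii) *Let $R=\mathbb Z/u\mathbb Z$ with $u$ prime to $2d$. Let $z\in M\otimes R$ be nonzero modulo every prime factor of $u$, and put $D=q(z)$. If $m\ge4$ or $D$ is a unit, then $z=G(a,\xi,D,w)$ for some $w$. If $m=3$ and $D=0$, then there is a unit $\varepsilon$ such that $\varepsilon\lambda^2z$ has this form for every unit $\lambda$.*

*Proof.* Put $b_{-1}=\xi$, $b_0=a$, $D_1=D_2=D_3=0$ and $D_4=D$. For $i=1,\dots,4$ define
$$\eta_i=w_i+(1-b_{i-1}\cdot w_i)\,b_{i-2},\qquad b_i=\eta_i+\bigl(D_i-q(\eta_i)\bigr)b_{i-1}, \tag{5}$$
and let $G=b_4$. By induction, $b_{i-1}\cdot\eta_i=1$, $b_{i-1}\cdot b_i=1$ and $q(b_i)=D_i$. This proves (i).

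If $b_{i-1}\cdot w_i=1$ and $q(w_i)=D_i$, then $b_i=w_i$. So $z$ is a value of $G$ as soon as there are isotropic $b_1,b_2,b_3$ with
$$a\cdot b_1=b_1\cdot b_2=b_2\cdot b_3=b_3\cdot z=1. \tag{6}$$
To find them we may assume $R=\mathbb Z/p^k\mathbb Z$. Over this ring, a nondegenerate form of rank at least $2$ represents every unit.

Let $m\ge4$. Suppose that $b,b'$ are isotropic and $\beta=b\cdot b'$ is a unit. Their orthogonal complement contains a vector $\omega$ with $q(\omega)=-1/\beta$. Then
$$(b+b')/\beta+\omega \tag{7}$$
is isotropic and has product $1$ with both $b$ and $b'$.

The form (4) with $w=z$ is nonzero modulo $p$, as before. Hence a suitable multiple $b_3$ of some $q(\eta)a-(a\cdot\eta)\eta$ is isotropic with $b_3\cdot z=1$. Next we find an isotropic $b_1$ such that $a\cdot b_1=1$ and $b_1\cdot b_3$ is a unit. If $a\cdot b_3$ is a unit, use (7). Otherwise choose $\eta$ with $a\cdot\eta=1$ and $b_3\cdot\eta$ a unit, which is possible because two hyperplanes do not cover $\mathbb F_p^m$, and take $b_1=\eta-q(\eta)a$. Finally, (7) applied to $b_1,b_3$ gives $b_2$.

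Let $m=3$. The vectors $a$ and $\xi-q(\xi)a$ span a hyperbolic plane. So in suitable coordinates $a=(1,0,0)$ and $q=\kappa(XZ-Y^2)$, with $\kappa$ a unit. For $\alpha=(r,s)$ put $\langle\alpha\rangle=(r^2,rs,s^2)$. This vector is isotropic, and $\langle\alpha\rangle\cdot\langle\beta\rangle=\kappa\det(\alpha,\beta)^2$.

Associate with $z=(X,Y,Z)$ the binary form $\varphi(r,s)=Zr^2-2Yrs+Xs^2$, and suppose $\varphi(\alpha_3)=1$. Choose $\alpha_1=(*,1)$ independent of $\alpha_3$ modulo $p$, and solve $\det(\alpha_1,\alpha_2)=\det(\alpha_2,\alpha_3)=1$ for $\alpha_2$. Then
$$b_1=\kappa^{-1}\langle\alpha_1\rangle,\qquad b_2=\langle\alpha_2\rangle,\qquad b_3=\kappa^{-1}\langle\alpha_3\rangle$$
satisfy (6). If $D$ is a unit, then $\varphi$ is nondegenerate and does represent $1$. In any case $\varphi$ represents some unit $\varepsilon^{-1}$, and then $\varepsilon\lambda^2\varphi$ represents $1$. ∎

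We return to the lattice $M$ of the introduction, for which $d=4$.

**Theorem 3.** *For every $n\ge4$, the primitive Pythagorean $n$-tuples with $x_n>0$ form a polynomial family.*

*Proof.* It suffices to find a polynomial solution $\Psi$ of (3), with range contained in $P$, such that every element of $P$ can be moved into this range by a bounded number of transformations $T_\tau,T'_\tau$. Applying the inverse transformations to $\Psi$, with indeterminate vectors $\tau$, then gives a solution with range $P$.

*Case 1: $m\ge4$ and $8\nmid m$.* Put
$$a=(1,\ 1+2y_1,\ 2y_2,\ 2y_3,\ 0,\dots,0),\qquad U=q(a)=1+2(y_1+y_1^2+y_2^2+y_3^2),\qquad\xi=(1+U)e_1.$$
Then $a,\xi$ are polynomial vectors, and $a\cdot\xi\equiv1\pmod U$. Every positive integer $\equiv1\pmod4$ is a sum of one odd and two even squares. So the values of $U$ are exactly the positive odd integers. With $G=G(a,\xi,0,w)$ and an indeterminate $t\in M$, set
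$$z=G+Ut,\qquad\Psi=\bigl(U,\ q(z)/U,\ z\bigr). \tag{8}$$
Proposition 2(i), applied to the polynomial ring modulo $U$, shows that $\Psi$ is polynomial and that all its values are good. By (ii), every good solution is a value. Lemma 2 finishes this case.

*Case 2: $8\mid m$.* Keep $U$ and $G$. Let $\mathbf 1=(1,\dots,1)$ and $\theta=e_1+e_2+e_3+e_4$. With new parameters $j,j'$, set
$$\zeta=\mathbf 1+j\theta+2j'e_1,\qquad z=G+U(\zeta-G+2t),\qquad\Psi=\bigl(2U,\ q(z)/(2U),\ z\bigr).$$
The values of $q$ at $\mathbf 1,\theta,2e_1$ are even, and so are the products of these vectors. Hence the polynomial $q(\zeta)$ is divisible by $2$. Since $z\equiv\zeta\pmod{2M}$ and $z\equiv G\pmod{UM}$, the solution $\Psi$ is polynomial. Its values lie in $P$, by (i) and because $z_m$ is odd. By (ii), it covers every element of $P$ such that
$$u\equiv2\pmod4,\qquad z\equiv\zeta\pmod{2M}\ \text{ for some }j,j', \tag{9}$$
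and no odd prime divides both $u$ and $z$.

A non-exceptional element of $P$ can be given an odd $v$ by some $T'_\tau$, by Lemma 1(c). A transformation $T_\tau$ then makes $z\equiv\mathbf 1+\theta\pmod{4M}$. Now $uv\equiv q(\mathbf 1+\theta)=m/2+6\equiv2\pmod4$, so (9) holds.

For an exceptional element, $z$ is congruent to $\mathbf 1$ or $\mathbf 1+2e_1$ modulo $2M$. The transformation $T_{2e_1}$ keeps it exceptional and adds $2z_1+2v\equiv2\pmod4$ to $u$. So again we can achieve (9).

Finally, Lemma 1(b) with $N=4$ removes the common odd prime factors of $u$ and $z$ without disturbing (9).

*Case 3: $m=3$.* Let $g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$ be a polynomial matrix with range $SL_2(\mathbb Z)$. Define $\Psi$ by (8), but with
$$a=(\alpha,-\alpha-\beta,\beta),\qquad U=q(a)=\alpha^2+\alpha\beta+\beta^2,\qquad\xi=\gamma(1,1,0)-\delta(0,1,1).$$
Here $a\cdot\xi=1$, so $\Psi$ is polynomial with values in $P$.

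This $\Psi$ covers every $(\ell,v,z)\in P$ with $\ell$ a prime $\equiv7\pmod{12}$. Indeed, $\ell$ is a value of $U$. Also $\ell\nmid z$, since otherwise $\ell\mid v$. As $-1$ is not a square modulo $\ell$, part (ii) shows that $z$ or $-z$ is a value of $G$ modulo $\ell$. By (5), replacing $g,w$ by $-g,-w$ changes the sign of $G$.

To reach such solutions we use one more transformation. Let $\rho=e_1-e_2$ and $h=z\cdot\rho$. For $g\in SL_2(\mathbb Z)$ put
$$S_g(u,v,z)=\bigl(u\alpha^2+h\alpha\gamma+v\gamma^2,\ \ u\beta^2+h\beta\delta+v\delta^2,\ \ z+(u\alpha\beta+h\beta\gamma+v\gamma\delta)\rho\bigr).$$
This is the usual action on the form $\varphi=uX^2+hXY+vY^2$. It preserves $h^2-4uv$ and $q(z)-h^2/4$, and hence (3). On $P$ the form $\varphi$ is positive semidefinite, by the Cauchy–Schwarz inequality, so $S_g$ preserves $P$. By [V], we may use the $S_g$ in the same way as the $T_\tau$.

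Take an element of $P$. By Lemma 1(a),(c), some $T'_\tau$ makes $v$ prime to $6$. Then some $T_\tau$ makes $u$ prime to $v$ and $z\equiv(1,0,3)\pmod{6M}$. Now $\varphi$ is primitive, and its discriminant $h^2-4q(z)\equiv-19\pmod6$ is prime to $6$. In particular $\varphi$ is positive definite.

A primitive positive definite binary form with discriminant prime to $6$ represents primes $\equiv7\pmod{12}$. This classical fact follows from Chebotarev's theorem, because the ring class field ([Co], §9) is unramified at $2$ and $3$ and so is linearly disjoint from the twelfth cyclotomic field. Thus some $S_g$ makes $u$ such a prime.

*Case 4: $m=2$.* Identify $M$ with $(1+i)\mathbb Z[i]$. The proof of Proposition 1 in [FV2] shows that $P$ consists of the solutions $(|\alpha|^2,|\beta|^2,(1+i)\bar\alpha\beta)$, where $(\alpha,\beta)$ runs through the first rows of $SL_2(\mathbb Z[i])$. Apply [LN] and separate real and imaginary parts. ∎

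## 4. Positive $n$-tuples

We impose positivity by means of a polynomial $K\ge0$ which acts as a switch. Similar switches occur in [P] and [F].

**Proposition 3.** *Let $n\ge3$, and let $\Psi$ be a polynomial solution of (3) with range in $P$. Then some polynomial family of positive primitive $n$-tuples contains all the positive $n$-tuples given by $\Psi$.*

*Proof.* Let $x$ correspond to $\Psi=(u,v,z)$ under (2). With new parameters $s_{ij}$, put
$$K=\sum_{i=1}^{n}\bigl(x_i-1-s_{i1}^2-s_{i2}^2-s_{i3}^2-s_{i4}^2\bigr)^2,\qquad\tau(w)=2K(1+w\cdot w)\,(1,\dots,1),$$
$$(u',v,z')=T_{\tau(z)}(u,v,z),\qquad(u',v'',z'')=T'_{\tau(z')}(u',v,z').$$
All values of $(u',v'',z'')$ lie in $P$. If $K=0$, the value corresponds to $x$, which is then positive. By the four squares theorem, every positive value of $x$ occurs in this way.

Suppose $K\ge1$. If $v\ge1$, then all coordinates of $z'$ are positive, so $u'\ge1$. If $v=0$, then $u'=1$. In both cases all coordinates of $z''=z'+u'\tau(z')$ are positive. By (2), so is the corresponding $n$-tuple. ∎

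**Theorem 4.** *For $n\ge4$, the positive primitive Pythagorean $n$-tuples form a polynomial family, and so do the positive Pythagorean $n$-tuples. The positive primitive triples are a union of two polynomial families, but are not a polynomial family.*

*Proof.* For $n\ge4$, apply Proposition 3 to Theorem 3. Multiplying by $1$ plus a sum of four squares gives all positive $n$-tuples.

The primitive triples with $x_3>0$ are $(2rs,\ r^2-s^2,\ r^2+s^2)$ and $(r^2-s^2,\ 2rs,\ r^2+s^2)$, with $r,s$ coprime and of opposite parity. These pairs $(r,s)$ form a polynomial family ([V]; see the introduction of [FV2]). Apply Proposition 3 to each of the two families of triples.

That one family is not enough is the obstruction found in [FV1]. A polynomial identity $f_1^2+f_2^2=f_3^2$ gives $f_3\equiv f_1+f_2\pmod2$, and hence $2f_1f_2\equiv0\pmod4$. So $f_1$ or $f_2$ is divisible by $2$, and $(3,4,5)$ and $(4,3,5)$ cannot both be values. ∎

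## 5. Other quadratic forms

Various quadratic equations are parametrized in [V], and [G] reports on the smallest cases, such as $x^2+y^2+zt=\pm1$. In the following theorem, the case $n=3$, $D=0$ is contained in [FL], and the other cases with $n\le4$ follow readily from known results. The new part is $n\ge5$, where the hypothesis just says that $Q$ is indefinite.

**Theorem 5.** *Let $Q$ be a nondegenerate integral quadratic form in $n\ge3$ variables with a nontrivial rational zero, and let $D\in\mathbb Z$. The integer solutions of $Q(x)=D$ are a finite union of polynomial families. For $D=0$ they are the range of a single $n$-tuple of integer-valued polynomials.*

*Proof.* Let $h$ be a tuple of polynomials over $\mathbb Q$. By [F], the set $h(\mathbb Z^r)\cap\mathbb Z^n$, if nonempty, is the range of a tuple of integer-valued polynomials and is a finite union of polynomial families. So it suffices to cover the integer solutions by finitely many polynomial solutions over $\mathbb Q$, and by one if $D=0$.

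After an injective integral linear substitution, which multiplies $D$ by a square, the equation becomes
$$q(z)-uv=D,\qquad q(z)=c_1z_1^2+\cdots+c_mz_m^2,\qquad z\in M=\mathbb Z^m,$$
with nonzero integers $c_i$. We use the bilinear form of Proposition 2. The definition of $T_\tau$ and Lemma 1(b) carry over unchanged. We need only cover primitive solutions: for $D\ne0$ the gcd has finitely many possible values, and for $D=0$ it is one more parameter.

Let $m\le2$. After multiplication by $c_1$, the equation prescribes the determinant of a $2\times2$ matrix. For $m=1$ this is a symmetric integer matrix. For $m=2$ it is an integer matrix if $-c_1c_2$ is a square, and otherwise a Hermitian matrix over the integers $\mathcal O$ of $\mathbb Q(\sqrt{-c_1c_2})$.

If $D\ne0$, these matrices form finitely many orbits under $SL_2(\mathbb Z)$, $SL_2(\mathbb Z)^2$ or $SL_2(\mathcal O)$, respectively ([BH], Theorem 6.9), and [V] and [LN] apply. If $D=0$, they have the form $c\,\alpha^T\alpha$, $\alpha^T\beta$ or $c\,\bar\alpha^T\alpha$, with integral rows $\alpha,\beta$ and $c\in\mathbb Q$. The denominator of $c$ is bounded if the ideal generated by the entries of $\alpha$ is taken from a fixed set of ideal class representatives. So one polynomial solution over $\mathbb Q$ suffices.

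Now let $m\ge3$, and put $\Delta=2|c_1\cdots c_m|$.

*Step 1. There are $N\geq1$ and a finite set $\mathcal K$ of nonzero integers such that, for every $u_0>0$ prime to $N\Delta$, some primitive $a\in M$ satisfies $q(a)=ku_0$ with $k\in\mathcal K$.*

Choose $0<k'<8\Delta$ with $k'u_0\equiv1\pmod{8\Delta}$. Then $q$ represents $c_1k'u_0$ over $\mathbb R$, and primitively over every $\mathbb Z_p$. For $p\mid\Delta$ this holds because $k'u_0$ is the square of a unit, and for $p\nmid\Delta$ because $q$ splits off a hyperbolic plane. Hence some lattice $M'$ in the genus of $M$ represents $c_1k'u_0$ by a primitive vector $a'$ ([Ca], Chapter 9, §5).

The genus has finitely many classes. We may therefore assume $M'\subset M\otimes\mathbb Q$, with $NM'\subset M$ and $NM\subset M'$ for a fixed $N$. Let $a=\nu a'$ be primitive in $M$. Then $N\nu$ and $N/\nu$ are integers, so $k=\nu^2c_1k'$ lies in a finite set. The denominator of $k$ divides both $N^2$ and $u_0$, so it is $1$.

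*Step 2.* Put $\Delta'=N\Delta\max(1,|D|)$, and let $(u,v,z)$ be a primitive solution. The values of $u+z\cdot\tau+vq(\tau)$ at $\tau=0,\pm e_i$ generate an ideal containing $u$, $4c_iz_i$ and $2c_iv$, and hence $2\Delta$. So after a suitable $T_\tau$, each prime factor of $\Delta'$ divides $u$ to no higher power than it divides $2\Delta$. Thus
$$u=u_1u_0,\qquad u_1\mid2\Delta,\qquad u_0>0,\qquad\gcd(u_0,\Delta')=1.$$
By Lemma 1(b), applied with $\tau\in2\Delta\Delta'\mathbb Z^m$, we may also assume that no prime divides both $u_0$ and $z$.

*Step 3.* By [CK], $SL_m(\mathbb Z)$ is a polynomial family. Let $a$ be the first column of a polynomial matrix with this range. The first row of the inverse matrix yields a polynomial vector $\xi$ over $\mathbb Z[1/\Delta]$ with $a\cdot\xi=1$. Put
$$z=\varepsilon\,G(a,\xi,D,w)+q(a)\,t,\qquad V=\bigl(q(z)-D\bigr)/q(a),$$
where $\varepsilon=1$ if $D\ne0$, and $\varepsilon$ is a parameter if $D=0$. By Proposition 2(i), $V$ is a polynomial over $\mathbb Q$. Let $\Delta^e$ clear the denominators of $G(a,\xi,D,w)$.

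Given a solution as in Step 2, specialize $a$ as in Step 1 and apply Proposition 2(ii) modulo $u_0$. This shows that the solution equals
$$\bigl(\lambda q(a),\ V/\lambda,\ z\bigr),\qquad\text{with }\lambda=u_1/k\ \text{ and }\ t\in(k\Delta^e)^{-1}M,$$
for integer values of the other parameters. There are finitely many $\lambda$, and $t$ has bounded denominator. After rescaling $t$ and applying $T_\tau$ with indeterminate $\tau$, we have the required finitely many polynomial solutions over $\mathbb Q$.

If $D=0$, use instead the single solution $\mu\,(\lambda^2q(a),\ V,\ \lambda z)$, in which $\lambda$ and $\mu$ are independent parameters with a fixed denominator. It includes all the preceding ones, for $\mu=1/\lambda$. ∎

**Remark.** If $Q$ has no nontrivial rational zero, the terms of highest degree show that every polynomial solution of $Q(x)=D$ is constant. The solution set is then a finite union of polynomial families only when it is finite.

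Nor can "integer-valued" be replaced by "with integer coefficients" in Theorem 5, for any $n$. In a polynomial solution of $x_1x_2=2(x_3^2+\cdots+x_n^2)$, one of $x_1,x_2$ is divisible by $2$. So $(1,0,\dots,0)$ and $(0,1,0,\dots,0)$ cannot both be values.
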